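\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Kos}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\Obscl}{\widetilde{\mathrm{Obs}}{}^{cl}}

\begin{document}

\title[Strictification and the rigid quantization conjecture]{Strictification of commutative $BV_\infty$ algebras and the rigid quantization conjecture}
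\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the rigid quantization conjecture of Costello and Gwilliam: the observables of every perturbative quantum field theory in their sense are equivalent to a factorization algebra of Beilinson--Drinfeld algebras, whose reduction modulo $\hbar$ is equivalent to the $P_0$ factorization algebra of classical observables. The structure we obtain is strict and involves no choices. The difficulty is that the renormalization group flow is not multiplicative: it is only a morphism of commutative $BV_\infty$ algebras, in the cumulant sense of Bandiera and Park. We also determine the homotopy theory defined by such morphisms in general, and show that it is equivalent, as a symmetric monoidal $\infty$-category, to that of DG Batalin--Vilkovisky algebras.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

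Let $A$ be a graded commutative algebra and $t$ a formal variable of even degree. A \emph{commutative $BV_\infty$} structure on $A$, in the sense of Kravchenko \cite{Kra}, is a differential $\Delta$ on $A[[t]]$ whose Koszul brackets \cite{Kos} satisfy $\Kos(\Delta)_n\equiv0\pmod{t^{n-1}}$. Bandiera \cite{Ban} and Park \cite{Park} proposed to take as morphisms the chain maps $f$ whose cumulants satisfy the exponential form of this condition,
\[
\kappa(f)_n\equiv0\pmod{t^{n-1}}.
\]
For free algebras this recovers a notion due to Cieliebak and Latschev \cite{CL}. Such a map is multiplicative only modulo $t$, and our subject is how to replace it by a true algebra morphism. We do this first in general, and then for the renormalization group flow of a quantum field theory, where the replacement must also respect supports.

In Section \ref{sec:alg} we identify the homotopy theory defined by these morphisms. Commutative $BV_\infty$ algebras are particular homotopy BV algebras in the operadic sense \cite{GCTV}, and Campos, Merkulov and Willwacher proved that their operad is quasi-isomorphic to the BV operad \cite{CMW}. This settles the comparison for objects and strict morphisms. It says nothing about the cumulant morphisms, which are the ones produced by homotopy transfer \cite{Ban} and by symplectic cobordisms \cite{CL}; see also \cite{BaVo,MV,Wen}. In Theorem \ref{th:comparison} we construct a functor which turns commutative $BV_\infty$ algebras into DG BV algebras and all their morphisms into strict ones, and we prove that it is an equivalence of homotopy theories. The main observation is that Koszul brackets and cumulants together define a comonad, and hence free resolutions which are natural for all morphisms.

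\emph{Beilinson--Drinfeld algebras}, or BD algebras \cite{BD,CG1}, are commutative algebras over $\K[[\hbar]]$ with a Poisson bracket of degree one and a differential $D$ such that $\Kos(D)_2=\hbar\{-,-\}$. Modulo $\hbar$ they become $P_0$ algebras. In the Batalin--Vilkovisky formalism they play the role which star products play in quantum mechanics. Costello and Gwilliam \cite{CG1,CG2} proved that the classical observables of a field theory form a factorization algebra of $P_0$ algebras, and that a perturbative quantization deforms it to a factorization algebra $\Obs^q$ of complexes. This is a quantization in a weak sense only, since $\Obs^q(U)$ comes with neither a product nor a bracket. Their \emph{rigid quantization conjecture}, formulated in the first chapter of the preliminary version \cite{CG3} of \cite{CG2}, asserts that $\Obs^q$ is a homotopy BD factorization algebra quantizing the $P_0$ factorization algebra of classical observables. This is known for free theories \cite{CG1}, including degenerate ones \cite{Yano}. To our knowledge it has remained open for general interacting theories.

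In Section \ref{sec:qft} we prove the conjecture. More precisely, for every quantum field theory in the sense of \cite{CG2}, on any manifold, Theorem \ref{th:rigid} gives a factorization algebra $\cF$ of strict BD algebras and weak equivalences
\[
\Obs^q\xrightarrow{\ \sim\ }\cF,\qquad\qquad \Obscl\xleftarrow{\ \sim\ }\widetilde\cG\xrightarrow{\ \sim\ }\cF/\hbar .
\]
The first is a map of factorization algebras. The other two are maps of $P_0$ factorization algebras, and $\Obscl$ denotes the classical observables with their usual bracket.

Here is the idea. Each parametrix $\Phi$, that is, each choice of scale, makes the global observables into a BD algebra. These structures are related only by cumulant morphisms, and the observables supported in an open set $U$ are in general a subalgebra for none of them. We regard the renormalization group flow as a flat connection on the affine space of parametrices, and replace its flat sections by its de Rham complex. The failure of the flow to be multiplicative then becomes a second order term in the differential, which is what a BD structure allows. Finally we pass to germs, order by order, as the support of $\Phi$ shrinks to the diagonal. After this step the product preserves supports, and observables with disjoint supports Poisson commute exactly.

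The exchange of cumulants for Koszul brackets follows the principle of \cite{Ban} that the former exponentiate the latter. Treating a change of propagator as a homotopy, so that the flow equation and the master equation merge into one, is standard in Costello's formalism \cite{Cos}. What we add is the use of all parametrices at once, the passage to germs, and the comparison with the classical bracket. The proofs in the two sections are independent of each other.

\section{Rectification of derived BV algebras}\label{sec:alg}

\subsection{Review of cumulants and derived BV algebras}

The ground field $\K$ has characteristic zero. Algebras are graded commutative and unital, differentials have degree one, and $\pm$ denotes a Koszul sign. For a graded space $V$ we regard $S(V)=\bigoplus_{n\ge0}V^{\odot n}$ both as an algebra and as a coalgebra, and we write $i:V\to S(V)$ for the inclusion.

For an algebra $A$, let $\varepsilon:S(A)\to A$ be the multiplication, and let $\mathsf e$ be the coalgebra automorphism of $S(A)$ whose Taylor coefficients are the iterated products. Given $\Delta:A\to A$ with $\Delta(1)=0$, and $f:A\to B$ of degree zero with $f(1)=1$, put
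\[
\Kos(\Delta)=\mathsf e^{-1}\widetilde\Delta\,\mathsf e,\qquad\kappa(f)=\mathsf e^{-1}S(f)\,\mathsf e,
\]
where $\widetilde\Delta$ is the linear coderivation defined by $\Delta$. The Taylor coefficients $\Kos(\Delta)_n$ and $\kappa(f)_n$ are the \emph{Koszul brackets} and the \emph{cumulants}. For example,
\[
\Kos(\Delta)_2(a,b)=\Delta(ab)-\Delta(a)b-(-1)^{|a||b|}\Delta(b)a,\qquad \kappa(f)_2(a,b)=f(ab)-f(a)f(b).
\]
The operator $\Delta$ has order $\le m$ when $\Kos(\Delta)_n=0$ for $n>m$. If $f$ is an algebra morphism then $\kappa(f)=S(f)$. The definitions give
\begin{equation}\label{eq:basic}
\begin{gathered}
\kappa(gf)=\kappa(g)\kappa(f),\qquad\varepsilon\,\kappa(f)=f\varepsilon,\qquad\varepsilon\,\Kos(\Delta)=\Delta\varepsilon,\\
f\Delta=\Delta'f\ \Longrightarrow\ \kappa(f)\Kos(\Delta)=\Kos(\Delta')\kappa(f).
\end{gathered}
\end{equation}
Fix an odd integer $k$ and a variable $t$ of degree $1-k$. All constructions are extended $\K[[t]]$-linearly. As in \cite{Ban}, we use the shorter name derived BV algebra for a commutative $BV_\infty$ algebra.

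\begin{definition}
A \emph{derived BV algebra} is an algebra $A$ with a differential $\Delta=\sum_{n\ge0}t^n\Delta_n$ on $A[[t]]$ such that $\Delta(1)=0$ and $\Kos(\Delta)_n\equiv0\pmod{t^{n-1}}$ for all $n$. The last condition says that each $\Delta_n$ has order $\le n+1$. If $\Delta=d+t\delta$ has no higher terms, $A$ is a \emph{DG BV algebra}.

A map $f=\sum_{n\ge0}t^nf_n:A\to B[[t]]$ of degree zero is \emph{admissible} if $f(1)=1$ and $\kappa(f)_n\equiv0\pmod{t^{n-1}}$ for all $n$. A \emph{morphism} of derived BV algebras is an admissible chain map. It is \emph{strict} if $f=f_0$, and a \emph{weak equivalence} if $f_0$ is a quasi-isomorphism for the differentials $\Delta_0$.
\end{definition}

We write $\BV_\infty$ for the category of derived BV algebras with all morphisms, and $\BV$ for the subcategory of DG BV algebras with strict morphisms. Thus $\BV$ is the category of DG algebras over the unital BV operad, with $\delta$ of degree $k$.

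\begin{lemma}[{\cite[\S\S1.5, 2.2]{Ban}}]\label{lem:free}
Let $U$ be a graded space and $B$ an algebra, and let $\star$ be the convolution product on $\operatorname{Hom}(S(U),B[[t]])$.
\begin{enumerate}
\item[(a)] Let $f:S(U)\to B[[t]]$ have degree zero, with $f(1)=1$, and put $\varphi=\log_\star f$. Then $\kappa(f)_n(x_1,\dots,x_n)=\varphi(x_1\odot\dots\odot x_n)$ for $x_1,\dots,x_n\in U$. The map $f$ is admissible if and only if $\varphi(U^{\odot n})\subset t^{n-1}B[[t]]$ for all $n\ge1$.
\item[(b)] Let $F:S(U)\to S(V)$ be a coalgebra morphism and $Q$ a coderivation of $S(U)$ with $Q(1)=0$. The restrictions of $\kappa(F)_n$ and $\Kos(Q)_n$ to $U^{\odot n}$ are the Taylor coefficients of $F$ and $Q$.
\end{enumerate}
\end{lemma}

\subsection{Functorial free resolutions}

For a derived BV algebra $(A,\Delta)$ and a morphism $f$, put
\[
\sS A=(S(A),\Kos(\Delta)),\qquad\sS f=\kappa(f),
\]
where $S(A)$ is now regarded as the free algebra on the graded space $A$. On objects this is an instance of the known $BV_\infty$ structure on the Chevalley--Eilenberg complex of an $L_\infty$ algebra \cite{BL,BaVo}.

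\begin{proposition}\label{prop:comonad}
The assignment $\sS$ is an endofunctor of $\BV_\infty$ which preserves strict morphisms. The maps $\varepsilon:\sS A\to A$ and $S(i):\sS A\to\sS\sS A$ are strict morphisms, natural with respect to all morphisms, and they make $\sS$ a comonad.
\end{proposition}

\begin{proof}
The Taylor coefficients of the coderivation $\Kos(\Delta_n)$ vanish in arity zero and in arities above $n+1$. Hence it kills $1$ and is a differential operator of order $\le n+1$ on $S(A)$, with linear coefficients. Since $\widetilde\Delta^2=0$, it follows that $\sS A$ is a derived BV algebra. For a morphism $f$, Lemma \ref{lem:free}(b) shows that the $n$-th cumulant of $\kappa(f)$ restricts to $\kappa(f)_n$ on generators. So $\kappa(f)$ is admissible by Lemma \ref{lem:free}(a). Now \eqref{eq:basic} shows that $\sS$ is a functor and that $\varepsilon$ is a natural strict morphism. If $f$ is strict, so is $\sS f=S(f)$.

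The algebra morphism $S(i)$ is also a coalgebra morphism. We claim that
\[
\kappa(\kappa(f))\,S(i)=S(i)\,\kappa(f),\qquad\Kos(\Kos(\Delta))\,S(i)=S(i)\,\Kos(\Delta).
\]
The two sides of the first identity are coalgebra morphisms, and those of the second are coderivations along $S(i)$. In both cases the Taylor coefficients agree by Lemma \ref{lem:free}(b). Thus $S(i)$ is a natural strict morphism. The comonad identities involve only strict morphisms, and are those of the free algebra comonad.
\end{proof}

Let $X_\bullet$ be a simplicial derived BV algebra whose simplicial operators are strict. We write $|X_\bullet|=\bigoplus_mN_m(X)[m]$ for its normalized total space, with the shuffle product. Its differential is the sum of the simplicial boundary and the levelwise operator $\Delta$.

\begin{lemma}\label{lem:tot}
The space $|X_\bullet|$ is a derived BV algebra, and a DG BV algebra if every $X_m$ is one. A family of morphisms $X_m\to X'_m$ commuting with the simplicial operators induces, functorially, a morphism $|X_\bullet|\to|X'_\bullet|$. If all members of the family are strict, or all are weak equivalences, the same holds for the induced morphism.
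\end{lemma}

\begin{proof}
Expand the axioms for objects and morphisms in powers of $t$. Each coefficient is a multilinear identity with finitely many terms, involving the product, the unit, the $\Delta_n$ and the $f_n$. All of these are maps of simplicial graded spaces. Normalization is lax symmetric monoidal for the shuffle map, so it preserves such identities. The simplicial boundary is a derivation which commutes, in the graded sense, with all the induced operators, so adding it to $\Delta_0$ preserves the axioms. For weak equivalences, use the filtration by simplicial degree, which is exhaustive and bounded below.
\end{proof}

By Proposition \ref{prop:comonad}, the objects $\sS_mA=\sS^{m+1}A$ form a simplicial object with strict simplicial operators, augmented over $A$ and functorial on $\BV_\infty$. Since $\Delta_0$ is a derivation, $\Kos(\Delta_0)=\widetilde\Delta_0$. So modulo $t$ this is the usual free resolution of the DG algebra $(A,\Delta_0)$, which has an extra degeneracy as a simplicial complex of vector spaces. We obtain a natural strict weak equivalence
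\begin{equation}\label{eq:aug}
|\sS_\bullet A|\xrightarrow{\ \sim\ }A .
\end{equation}

\subsection{The DG BV envelope of a free derived BV algebra}

In this subsection $(A,\Delta)$ is a derived BV algebra with $A=S(U)$. For $x_1,\dots,x_n\in U$ we write $x=x_1\odot\dots\odot x_n$, and $x_I$ for the subword indexed by $I\subset\{1,\dots,n\}$.

\begin{lemma}\label{lem:MC}
Let $B$ be an algebra with a derivation $d$ of degree one and an operator $\delta$ of degree $k$ and order $\le2$, with $\delta(1)=0$. Put $\{-,-\}=\Kos(\delta)_2$. An admissible map $f=\exp_\star\varphi:A\to B[[t]]$ satisfies $(d+t\delta)f=f\Delta$ if and only if, for all words $x$,
\begin{equation}\label{eq:MC}
d\varphi(x)=\sum_{I\sqcup J,\ I\ne\emptyset}\pm\,\kappa(f)_{|J|+1}\big(\Kos(\Delta)_{|I|}(x_I),x_J\big)-t\,\delta\varphi(x)-\frac t2\sum_{I\sqcup J}\pm\{\varphi(x_I),\varphi(x_J)\}.
\end{equation}
For every admissible $f$, the right hand side is divisible by $t^{n-1}$.
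\end{lemma}

\begin{proof}
Put $D=d+t\delta$. Both $\Kos(D)\kappa(f)$ and $\kappa(f)\Kos(\Delta)$ are coderivations along $\kappa(f)$. By Lemma \ref{lem:free}(a), equation \eqref{eq:MC} says that their Taylor coefficients agree on the subcoalgebra $S(U)\subset S(A)$. So \eqref{eq:MC} follows from $Df=f\Delta$, by \eqref{eq:basic}.

Conversely, \eqref{eq:MC} implies that the two coderivations agree on this subcoalgebra. Composing with $\varepsilon$ gives $Df\varepsilon=f\Delta\varepsilon$ there, and $\varepsilon$ maps the subcoalgebra isomorphically onto $A$.

Finally, the three terms on the right are divisible by $t^{|J|}t^{|I|-1}$, by $t^n$ and by $t\cdot t^{|I|-1}t^{|J|-1}$ respectively.
\end{proof}

For $n\ge1$ and $g\ge0$, let $\varphi_{n,g}:U^{\odot n}\to Y_{n,g}$ be an isomorphism onto a copy of $U^{\odot n}$, shifted so that $t^{n-1+g}\varphi_{n,g}$ has degree zero. Put $Y=\bigoplus Y_{n,g}$, and let $R(A)$ be the free graded BV algebra on $Y$. By \cite{Get},
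\[
R(A)=S(L),
\]
where $L$ is the free Lie algebra, with bracket of degree $k$, on $Y\oplus\delta Y$. Put
\[
\varphi=\sum_{n,g}t^{n-1+g}\varphi_{n,g},\qquad\eta=\exp_\star\varphi:A\to R(A)[[t]].
\]
The map $\eta$ is admissible by Lemma \ref{lem:free}(a). By the last claim of Lemma \ref{lem:MC}, equation \eqref{eq:MC} with $f=\eta$ prescribes the values of $d$ on $Y$ and imposes no other condition. Let $d$ be the unique derivation of $R(A)$ which takes these values and anticommutes with $\delta$.

\begin{proposition}\label{prop:universal}
The triple $(R(A),d,\delta)$ is a DG BV algebra, and $\eta$ is a morphism. Every morphism $f$ from $A$ to a DG BV algebra $B$ equals $\bar f\eta$ for a unique strict morphism $\bar f:R(A)\to B$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:MC} gives $(d+t\delta)\eta=\eta\Delta$. As $(d+t\delta)^2=d^2$, we get $d^2\eta=\eta\Delta^2=0$. Since $d^2$ is a derivation, $d^2\eta=\eta\star d^2\varphi$, and $\eta$ is invertible for $\star$. Hence $d^2$ vanishes on $Y$. It also commutes with $\delta$, so it is zero.

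Given $f$, Lemma \ref{lem:free}(a) provides a unique morphism of graded BV algebras $\bar f$ with $\bar f\varphi=\log_\star f$, that is, with $\bar f\eta=f$. Apply $\bar f$ to \eqref{eq:MC} for $\eta$ and compare with \eqref{eq:MC} for $f$. This gives $\bar fd=d\bar f$ on $Y$, and therefore on $R(A)$.
\end{proof}

In particular $R(A)$ does not depend on the choice of $U$. Moreover $R$ is a functor to $\BV$ from the full subcategory of $\BV_\infty$ whose objects are free as algebras, and $\eta$ is natural.

\begin{proposition}\label{prop:unit}
The morphism $\eta:A\to R(A)$ is a weak equivalence.
\end{proposition}

\begin{proof}
Give $Y_{n,g}$ weight $n-1+g$, and give $\delta$, hence also the bracket, weight one. Then $\eta_0$ identifies $A$ with the part $S(Y_{1,0})$ of weight zero. The coefficient of $t^w$ in $\varphi$ has weight $w$, so the same holds for $\eta$ and for all its cumulants.

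Suppose first that $\Delta=0$, and call the resulting differential $\partial$. It preserves the weight, and \eqref{eq:MC} reads
\[
\partial\varphi_{n,g}(x)=-\delta\varphi_{n,g-1}(x)-\frac12\sum_{I\sqcup J}\ \sum_{g'+g''=g}\pm\{\varphi_{|I|,g'}(x_I),\varphi_{|J|,g''}(x_J)\},
\]
with $\varphi_{n,-1}=0$. Since $\delta$ is a derivation of the bracket, $\partial$ preserves $L$. Put $Y'=\bigoplus_nY_{n,0}$ and $Y''=\bigoplus_{n,\,g\ge1}Y_{n,g}$. By the formula, $\partial$ maps $Y''$ isomorphically onto $\delta Y$, up to brackets of elements of $Y$. So $L$ is freely generated by $Y'\oplus Y''\oplus\partial Y''$. In other words, $L$ is the coproduct of the DG Lie subalgebra $L'$ generated by $Y'$ and a free Lie algebra on a contractible complex. Therefore $H(L)=H(L')$.

Up to a shift and the sign of the differential, $L'$ is the cobar construction of the coalgebra $S(U[1-k])$. This is the Chevalley--Eilenberg coalgebra of an abelian Lie algebra. The counit of the bar-cobar adjunction is a quasi-isomorphism \cite[Appendix B]{Qui}, so $H(L')=Y_{1,0}$. Hence $H(S(L),\partial)=S(Y_{1,0})$, that is, $\partial$ is acyclic in every positive weight.

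Now let $\Delta$ be arbitrary. The terms of \eqref{eq:MC} which involve $\Delta_m$ lower the weight by $m$. So the weight defines an exhaustive increasing filtration of $(R(A),d)$ starting at $\eta_0(A)$, and it suffices to prove that the graded piece of weight $w>0$ is acyclic. Its differential is $\partial+d'$, where $d'$ comes from $\Delta_0$. Grade this piece by the number $q$ of occurrences of $\delta$, a bracket counting as one. Then $0\le q\le w$, the operator $\partial$ raises $q$ by one, and $d'$ preserves $q$. We have a double complex with finitely many columns and exact rows, so it is acyclic.
\end{proof}

\subsection{Comparison of the homotopy theories}

The tensor product of derived BV algebras is $(A\otimes B,\Delta\otimes\id+\id\otimes\Delta')$. The formula
\[
\kappa(f\otimes\id)_n(a_1\otimes b_1,\dots,a_n\otimes b_n)=\pm\kappa(f)_n(a_1,\dots,a_n)\otimes b_1\cdots b_n
\]
shows that tensor products of morphisms are morphisms. Thus $\BV\subset\BV_\infty$ are symmetric monoidal categories. The tensor product preserves the class $W$ of weak equivalences, so their $\infty$-categorical localizations at $W$ are symmetric monoidal as well \cite[Proposition 4.1.7.4]{Lur}.

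For an arbitrary derived BV algebra $A$, every $\sS_mA$ is free as an algebra, and we put
\[
\bR A=|R(\sS_\bullet A)|.
\]

\begin{theorem}\label{th:comparison}
This defines a functor $\bR:\BV_\infty\to\BV$ which preserves weak equivalences. There are natural weak equivalences
\[
A\longleftarrow|\sS_\bullet A|\longrightarrow\bR A\quad\text{in }\BV_\infty,\qquad\qquad\bR B\longrightarrow B\quad\text{in }\BV.
\]
Consequently the inclusion induces an equivalence of symmetric monoidal $\infty$-categories
\[
\BV[W^{-1}]\xrightarrow{\ \sim\ }\BV_\infty[W^{-1}].
\]
\end{theorem}

\begin{proof}
By Propositions \ref{prop:comonad} and \ref{prop:universal}, $A\mapsto R(\sS_\bullet A)$ is a functor from $\BV_\infty$ to simplicial objects of $\BV$. So $\bR$ is a functor, by Lemma \ref{lem:tot}. The first arrow is \eqref{eq:aug}. The second is induced by $\eta$, and it is a weak equivalence by Proposition \ref{prop:unit} and Lemma \ref{lem:tot}. It follows that $\bR$ preserves weak equivalences.

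Let $B$ be a DG BV algebra. By Proposition \ref{prop:universal} the augmentations $\sS_mB\to B$ extend uniquely to strict morphisms $R(\sS_mB)\to B$. By uniqueness, these are compatible with the simplicial operators and natural in $B$. The resulting strict morphism $\bR B\to B$, composed with $|\eta|$, is \eqref{eq:aug}. Hence it is a weak equivalence.

Thus $\bR$ and the inclusion are inverse to each other up to zigzags of natural weak equivalences, and they induce inverse equivalences of the localizations. Finally, the inclusion is a symmetric monoidal functor.
\end{proof}

\begin{remark}
In particular, two DG BV algebras which are connected by weak equivalences in $\BV_\infty$ are connected by strict quasi-isomorphisms of DG BV algebras. Moreover, every homotopy invariant of DG BV algebras extends, essentially uniquely, to a homotopy invariant functor on $\BV_\infty$.
\end{remark}

\section{Rigid quantization}\label{sec:qft}

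From now on $\K$ is $\mathbb R$ or $\mathbb C$, and $k=1$. The variable $t$ then has degree zero, and we call it $\hbar$.

\subsection{Review of perturbative quantum field theory}

We write odd brackets in graded symmetric form, as for Koszul brackets.

\begin{definition}
A \emph{BD algebra} is an algebra which is flat over $\K[[\hbar]]$, with a Poisson bracket of degree one and a differential $D$, both $\K[[\hbar]]$-linear, such that $D$ is a derivation of the bracket, $D(1)=0$ and $\Kos(D)_2=\hbar\{-,-\}$. A \emph{$P_0$ algebra} is a DG algebra over $\K$ with a compatible Poisson bracket of degree one. Morphisms preserve all the operations.

A \emph{prefactorization algebra} of BD or $P_0$ algebras on a manifold $M$ is a functor $F$ from open subsets of $M$ to such algebras, with the following property: if $U_1,U_2\subset V$ are disjoint, the images of $F(U_1)$ and $F(U_2)$ in $F(V)$ Poisson commute. It is a \emph{factorization algebra} if the underlying precosheaf of complexes satisfies homotopy descent for Weiss covers.
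\end{definition}

The structure maps of $F$ are $(a_1,\dots,a_n)\mapsto a_1\cdots a_n$. The commutation condition says exactly that they are morphisms of BD or $P_0$ algebras out of the tensor product.

We now recall the setting of \cite[Chapters 5, 7 and 8]{CG2}. A free BV theory on $M$ is an elliptic complex $(\mathcal E,Q)$ of sections of a graded vector bundle $E$ of finite rank, with a compatible nondegenerate antisymmetric pairing $E\otimes E\to\mathrm{Dens}_M$ of degree $-1$. One fixes a gauge fixing operator $Q^{GF}$, so that $[Q,Q^{GF}]$ is a generalized Laplacian.

A \emph{kernel} is a graded symmetric distributional section of $E\boxtimes E$ with proper support. Here a closed subset of $M^j$ is \emph{proper} if its projection to each factor is proper. The operators $Q$ and $Q^{GF}$ act on kernels by the Leibniz rule. Through the pairing, the identity of $\mathcal E$ gives a $Q$-closed kernel $K_0$ of degree one, supported on the diagonal. A \emph{parametrix} is a kernel $\Phi$ of degree one such that $([Q,Q^{GF}]\otimes1)\Phi-K_0$ is smooth. Parametrices form an affine space $\cP$. One puts
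\begin{equation}\label{eq:PK}
P(\Phi)=\tfrac12Q^{GF}\Phi,\qquad K_\Phi=K_0-QP(\Phi).
\end{equation}
For $\Phi,\Psi\in\cP$, the kernels $K_\Phi$ and $P(\Phi)-P(\Psi)$ are smooth.

We call a symmetric proper neighbourhood $N$ of the diagonal in $M^2$ a \emph{window}. We regard it as a relation on $M$ and write $N^m$ for its iterates. If $C$ is compact, $U\supset C$ is open and $m\ge1$, then $N^m(C)$ is a compact subset of $U$ for all sufficiently small $N$. The parametrices supported in a window $N$ form a nonempty affine space $\cP_N$. A statement holds \emph{for small $\Phi$} if it holds on some $\cP_N$.

For $C\subset M$ compact, let $\cO_j(C)$ be the space of continuous graded symmetric $j$-linear forms on $\mathcal E$ with support in $C^j$, with $\cO_0(C)=\K$. For $U$ open, put
\[
\cO_j(U)=\operatorname*{colim}_{C\subset U}\cO_j(C),\qquad\cO(U)=\prod_{j\ge0}\cO_j(U).
\]
The component $\hbar^i\cO_j$ of $\cO(U)[[\hbar]]$ has \emph{weight} $2i+j$. A map of complexes which are complete for the decreasing filtration by weight is a \emph{weak equivalence} if it preserves the filtration and is a quasi-isomorphism on each graded piece. Such a map is a quasi-isomorphism.

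A smooth kernel $K$ defines a second order operator $\partial_K$ on $\cO(M)$, which contracts two arguments with $K$. The signs are such that $[Q,\partial_K]=\partial_{QK}$. The bracket $\{a,b\}_K=\Kos(\partial_K)_2(a,b)$ contracts $K$ with one argument of $a$ and one of $b$. It also makes sense for functionals with proper support, modulo constants if neither support is compact.

Brackets can be formed with some singular kernels too. A kernel is \emph{regular} if its operator sends compactly supported smooth sections continuously to smooth ones. The kernel $K_0$ is regular. So is every parametrix, by elliptic regularity and the closed graph theorem, and $Q$ and $Q^{GF}$ preserve regularity. A $j$-linear functional $a$ has \emph{smooth first derivative} if $a(e_1,\dots,e_{j-1},-)$ is a smooth section which depends continuously on the $e_l$. Such functionals form subspaces $\widetilde\cO_j\subset\cO_j$, with $\widetilde\cO_0=\K$.

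If $K$ is regular and $a,b$ have smooth first derivative, then $\{a,b\}_K$ is defined: one applies $K$ to the derivative of one functional and inserts the resulting smooth section into the other. Since this can be done in either order, the result again has smooth first derivative. For $K$ of degree one this is a Poisson bracket, and $Q$ is a derivation of it when $QK=0$. Indeed, each term of these identities is a multilinear form evaluated on smooth sections, and the terms cancel by symmetry as in finite dimensions.

A classical theory is given by a local functional $I^{cl}$ of degree zero, at least cubic, with $QI^{cl}+\frac12\{I^{cl},I^{cl}\}_{K_0}=0$. Local functionals are supported on the diagonal and have smooth first derivative. The classical observables are the $P_0$ algebras
\[
\Obscl(U)=\Big(\prod_j\widetilde\cO_j(U),\ Q+\{I^{cl},-\}_{K_0},\ \{-,-\}_{K_0}\Big).
\]

For a smooth kernel $P$ of degree zero, let $W(P,I)=\hbar\log(e^{\hbar\partial_P}e^{I/\hbar})$ be the sum over connected graphs with vertices $I$ and edges $P$, each loop contributing a factor $\hbar$. Its tree part $W_0(P,I)$ is defined for every regular $P$ if $I$ has smooth first derivative.

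\begin{definition}
A \emph{quantum field theory} quantizing $I^{cl}$ is a family of functionals of degree zero,
\[
I[\Phi]=\sum_{j\ge1,\ 2i+j\ge3}\hbar^iI_{i,j}[\Phi],\qquad\Phi\in\cP,
\]
where $I_{i,j}[\Phi]$ is $j$-linear, with proper support and smooth first derivative. The following conditions are required, constants being discarded.
\begin{enumerate}
\item[(Q1)] $I[\Phi]=W(P(\Phi)-P(\Psi),I[\Psi])$.
\item[(Q2)] $QI[\Phi]+\frac12\{I[\Phi],I[\Phi]\}_{K_\Phi}+\hbar\partial_{K_\Phi}I[\Phi]=0$.
\item[(Q3)] For each $(i,j)$ and each neighbourhood of the small diagonal in $M^j$, the support of $I_{i,j}[\Phi]$ lies in that neighbourhood for small $\Phi$.
\item[(Q4)] $I[\Phi]\equiv W_0(P(\Phi),I^{cl})\pmod\hbar$.
\end{enumerate}
\end{definition}

Fix such a theory. On $\cO(M)[[\hbar]]$ put
\[
Q_\Phi=Q+\{I[\Phi],-\}_{K_\Phi}+\hbar\partial_{K_\Phi},
\]
and let $W_\Psi^\Phi$ be the linearization of $W(P(\Phi)-P(\Psi),-)$ at $I[\Psi]$. Thus $W_\Psi^\Phi(a)$ is a sum over connected graphs with one vertex labelled by $a$. A vertex $I_{i,j}$ raises the weight by $2i+j-2\ge1$. So $W^\Phi_\Psi$ preserves the weight filtration, and finitely many graphs contribute in each weight.

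A \emph{quantum observable} is a family $a[\Phi]=\sum\hbar^ia_{i,j}[\Phi]\in\cO(M)[[\hbar]]$ with $a[\Phi]=W_\Psi^\Phi a[\Psi]$. It belongs to $\Obs^q(U)$ if for each $(i,j)$ there is a compact $C\subset U$ such that $a_{i,j}[\Phi]\in\cO_j(C)$ for small $\Phi$. Both $C$ and the meaning of small may depend on $(i,j)$. We shall use the following results.

\begin{theorem}[Costello--Gwilliam \cite{CG2}]\label{th:CG}\leavevmode
\begin{enumerate}
\item[(a)] One has $Q_\Phi^2=0$, $\ W_\Psi^\Phi Q_\Psi=Q_\Phi W_\Psi^\Phi$ and $W_\Psi^\Phi W_\Xi^\Psi=W_\Xi^\Phi$.
\item[(b)] The complexes $\Obs^q(U)$ form a factorization algebra. The product of observables $a,b$ on disjoint open sets is $(a*b)[\Phi]=\lim_{\Psi}W_\Psi^\Phi(a[\Psi]b[\Psi])$, where in each weight the expression is constant for small $\Psi$.
\item[(c)] The inclusions $(\widetilde\cO_j(U),Q)\to(\cO_j(U),Q)$ are quasi-isomorphisms, and $\Obscl$ is a factorization algebra.
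\end{enumerate}
\end{theorem}

\begin{remark}
Each $(\cO(M)[[\hbar]],Q_\Phi)$ is a BD algebra, and $W_\Psi^\Phi$ is a morphism of derived BV algebras. Indeed, $W_\Psi^\Phi(a_1\cdots a_n)$ is a sum over graphs with marked vertices $a_1,\dots,a_n$ in which every component is marked, and the $n$-th cumulant selects the connected ones. Merging the marked vertices of a connected graph creates $n-1$ loops, so $\kappa(W^\Phi_\Psi)_n\equiv0\pmod{\hbar^{n-1}}$. Theorem \ref{th:comparison} therefore applies to the flow on global observables. However, its rectification does not keep track of supports or of smooth families. The one constructed below does.
\end{remark}

\begin{remark}\label{rem:diff}
In \cite{CG1,CG2} all these spaces are differentiable vector spaces, that is, sheaves of $C^\infty$-modules with flat connection on the site of manifolds. Our constructions take place in this category. We start from the spaces $\cO_j(C)$ and $\widetilde\cO_j(C)$, and use only tensor products with ordinary vector spaces, limits and filtered colimits. The operations are assembled from products and from contractions with fixed kernels and functionals, so they are smooth.

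A section of a filtered colimit over a manifold $X$ comes, locally on $X$, from one of its terms. Likewise, a smooth family in $\Obs^q(U)$ satisfies the support condition for each $(i,j)$ locally uniformly on $X$. Filtered colimits of sheaves are exact, and by partitions of unity an exact sequence stays exact on sections over every $X$. So the proofs below apply to sections over any $X$, and we omit $X$ from the notation.
\end{remark}

\subsection{Differential forms on the space of parametrices}

For a finite dimensional affine space $T$, let $(\Omega(T),d)$ be its polynomial de Rham algebra. For an arbitrary affine space $\mathcal A$ and a graded space $V$, put
\[
\Omega(\mathcal A;V)=\bigoplus_{p\ge0}\ \lim_{T\subset\mathcal A}\Omega^p(T)\otimes V,
\]
where $T$ runs over the finite dimensional affine subspaces of $\mathcal A$.

\begin{lemma}\label{lem:poincare}
Let $\mathcal A$ be nonempty and let $(V,Q)$ be a complex. The inclusion of the constants $V\to\Omega(\mathcal A;V)$ and evaluation at any point of $\mathcal A$ are inverse homotopy equivalences. This holds for the differential $d$, with $V$ given the zero differential, and for $d+Q$.
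\end{lemma}

\begin{proof}
The subspaces $T$ containing the given point are cofinal. The radial homotopies centred at this point are compatible with restriction and anticommute with $Q$, so they pass to the limit.
\end{proof}

Let $T\subset\cP$ be a finite dimensional affine subspace, with coordinates $\Phi=\Psi+\sum s_\alpha v_\alpha$. By (Q1), each $I_{i,j}$ is a polynomial function on $T$. The one-form $dP=\sum ds_\alpha P(v_\alpha)$ takes values in smooth kernels, and so does the form of total degree one
\begin{equation}\label{eq:bK}
\bK=K_\Phi-dP=K_0-(d+Q)P.
\end{equation}
On the algebra $\prod_{i,j}\hbar^i\,\Omega(T)\otimes\cO_j(M)$ we define
\begin{equation}\label{eq:D}
\begin{aligned}
\nabla&=d-\{I,-\}_{dP}-\hbar\partial_{dP},\\
D&=\nabla+Q_\Phi=d+Q+\{I,-\}_{\bK}+\hbar\partial_{\bK}.
\end{aligned}
\end{equation}
These operators are compatible with restriction to subspaces of $T$.

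\begin{lemma}\label{lem:flat}
One has $\nabla^2=0$ and $D^2=0$. The operator $D$ has order $\le2$, and $\Kos(D)_2=\hbar\{-,-\}_{\bK}$. A zero-form $a$ satisfies $\nabla a=0$ if and only if $a[\Phi]=W_\Psi^\Phi a[\Psi]$ on $T$, and the same equivalence holds modulo any given weight.
\end{lemma}

\begin{proof}
In each weight $W_\Psi^\Phi$ is polynomial in $\Phi$, and so is its inverse. Hence it defines an $\Omega(T)$-linear automorphism $\mathsf W$ preserving the weight filtration. The coefficient of $s$ in $W_\Phi^{\Phi+sv}(a)$ is the sum over graphs with one edge, namely $\{I[\Phi],a\}_{P(v)}+\hbar\partial_{P(v)}a$. By the composition law in Theorem \ref{th:CG}(a),
\[
\frac{\partial\mathsf W}{\partial s_\alpha}=\big(\{I,-\}_{P(v_\alpha)}+\hbar\partial_{P(v_\alpha)}\big)\mathsf W.
\]
This means that $\nabla=\mathsf W\,d\,\mathsf W^{-1}$, which proves the claims about $\nabla$. Theorem \ref{th:CG}(a) then gives $D=\mathsf W(d+Q_\Psi)\mathsf W^{-1}$, so $D^2=0$. Finally, all the terms of $D$ are derivations, except for the second order operator $\hbar\partial_{\bK}$.
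\end{proof}

\subsection{The BD factorization algebra of observables}

For an open set $U\subset M$ we put
\[
\cG_j(U)=\operatorname*{colim}_{C,\,N}\ \Omega\big(\cP_N;\cO_j(C)\big),\qquad\cG(U)=\prod_{j\ge0}\cG_j(U),\qquad\cF(U)=\cG(U)[[\hbar]].
\]
The colimit is filtered: the compact set $C\subset U$ grows and the window $N$ shrinks. Note that it is taken before the products. An element of $\cF(U)$ has one germ for each $(i,j)$, and these germs need not have representatives on a common $\cP_N$. For $U\subset V$ we have $\cF(U)\subset\cF(V)$.

\begin{proposition}\label{prop:BD}
The product of forms, the bracket $\{-,-\}_{\bK}$ and the operator $D$ make $\cF$ a prefactorization algebra of BD algebras.
\end{proposition}

\begin{proof}
Let $a$ and $b$ be forms on $\cP_N$ with values in $\cO_j(C)$ and $\cO_l(C')$. Contracting arguments does not enlarge the support in the remaining ones. So $da$, $Qa$ and $\partial_{\bK}a$ take values in functionals supported in $C$, while $ab$ and $\{a,b\}_{\bK}$ take values in functionals supported in $C\cup C'$.

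Next consider $\{I_{i,m},a\}_{\bK}$, where $C\subset U$. Choose a window $N_1$ with $N_1^2(C)\subset U$. By (Q3) there is a window $N_2\subset N\cap N_1$ such that, for $\Phi\in\cP_{N_2}$, any two coordinates of a point in the support of $I_{i,m}[\Phi]$ are related by $N_1$. On $\cP_{N_2}$ the values of $\bK$ are supported in $N_1$. Therefore, on $\cP_{N_2}$, the form $\{I_{i,m},a\}_{\bK}$ takes values in functionals supported in the compact set $N_1^2(C)\subset U$. So $\{I_{i,m},-\}_{\bK}$ acts on germs over $U$.

Each component of a product, of a bracket or of $Da$ involves only finitely many components of the arguments and of $I$. Hence these operations are defined on $\cF(U)$, compatibly with inclusions of open sets, and so are $\nabla$ and $Q_\Phi$ separately. For the same reason, each component of an identity between them can be checked on a single $\cP_N$, and thus on its finite dimensional subspaces. By Lemma \ref{lem:flat}, $D$ is a differential of order $\le2$ with $\Kos(D)_2=\hbar\{-,-\}_{\bK}$. The module $\cF(U)$ has no $\hbar$-torsion, so it is flat, and the relation $\Kos(D)^2=0$ gives the Jacobi identity and the compatibility of $D$ with the bracket. Thus $\cF(U)$ is a BD algebra.

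Finally, suppose that $C$ and $C'$ are disjoint. Every sufficiently small window is disjoint from $C\times C'$, and over such a window $\{a,b\}_{\bK}=0$. So the germ of the bracket vanishes. Applying this to each pair of components shows that $\cF(U_1)$ and $\cF(U_2)$ Poisson commute when $U_1\cap U_2=\emptyset$.
\end{proof}

The components of an element of $\Obs^q(U)$ are polynomial on every finite dimensional subspace of $\cP$. By the support condition, their germs define an element of $\cF(U)$. We obtain a map $\iota:\Obs^q(U)\to\cF(U)$.

\begin{proposition}\label{prop:resolution}
The map $\iota$ is a weak equivalence of prefactorization algebras. It identifies $\Obs^q(U)$ with the space $Z(U)\subset\cF(U)$ of zero-forms killed by $\nabla$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:flat} the image of $\iota$ lies in $Z(U)$. There $D$ acts as $Q_\Phi$, so $\iota$ is a chain map.

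We construct its inverse. Let $z\in Z(U)$ and $r\ge0$, and work modulo terms of weight $>r$. The finitely many remaining components of $z$ have representatives on a common $\cP_N$, and after shrinking $N$ these satisfy $\nabla z\equiv0$. By Lemma \ref{lem:flat}, $z[\Psi']\equiv W_\Psi^{\Psi'}z[\Psi]$ for all $\Psi,\Psi'\in\cP_N$. Hence, for every $\Phi\in\cP$, the class of $W_\Psi^\Phi z[\Psi]$ does not depend on $\Psi\in\cP_N$, nor on the representatives. These classes are compatible as $r$ varies. They define a quantum observable
\begin{equation}\label{eq:inverse}
a[\Phi]=\lim_\Psi W_\Psi^\Phi z[\Psi],
\end{equation}
and it is the only one whose germs are those of $z$. It lies in $\Obs^q(U)$, because $z\in\cF(U)$. So $\iota$ is an isomorphism onto $Z(U)$, and both it and its inverse preserve the weight filtration.

Let $a,b$ be observables on disjoint open sets. We have $\Kos(\nabla)_2=-\hbar\{-,-\}_{dP}$, and this bracket vanishes on $\iota(a),\iota(b)$ by the last step of the previous proof. So $\iota(a)\iota(b)$ is killed by $\nabla$. Comparing \eqref{eq:inverse} with Theorem \ref{th:CG}(b) gives $\iota(a)\iota(b)=\iota(a*b)$. As $\iota$ also preserves units and inclusions, it is a map of prefactorization algebras.

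It remains to show that $Z(U)\to\cF(U)$ is a weak equivalence. Order the pairs $(i,j)$ by weight, and pairs of equal weight by $i$. This gives a complete decreasing filtration $F^0\supset F^1\supset\cdots$ of $\cF(U)$, which refines the weight filtration by finitely many steps in each weight. Its graded pieces are the spaces $\hbar^i\cG_j(U)$. The terms of \eqref{eq:D} which contain $I$ raise the weight, and those which contain $\hbar\partial$ send $(i,j)$ to $(i+1,j-2)$. So on the graded pieces $\nabla$ induces $d$, and $D$ induces $d+Q$.

By Lemma \ref{lem:poincare} and exactness of filtered colimits, the $d$-closed zero-forms in $\cG_j(U)$ are the constants $\cO_j(U)$, and the $d$-closed one-forms are exact. In particular, the leading term of an element of $Z(U)$ is constant. Conversely, every constant $c\in\hbar^i\cO_j(U)$ is such a leading term. To see this, start from $z=c$. If $\nabla z\in F^m$, then its class in $F^m/F^{m+1}$ is $d$-closed, since $\nabla^2=0$. So this class is $db$ for a zero-form $b\in F^m$, and $\nabla(z-b)\in F^{m+1}$. The successive corrections lie strictly deeper in the filtration than $c$, and they converge by completeness.

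Thus on graded pieces $Z(U)\to\cF(U)$ is the inclusion of the constants $(\cO_j(U),Q)\to(\cG_j(U),d+Q)$. This is a quasi-isomorphism, again by Lemma \ref{lem:poincare}.
\end{proof}

\subsection{The classical limit}

The quotient $\cF/\hbar=\cG$ is a prefactorization algebra of $P_0$ algebras. Its bracket is defined by smooth kernels, whereas the bracket of $\Obscl$ is defined by $K_0$. To compare the two, we enlarge the space of parametrices so that it contains $0$.

Let $\widehat\cP$ and $\widehat\cP_N$ be the linear spans of $\cP$ and $\cP_N$. Formulas \eqref{eq:PK} and \eqref{eq:bK} define $P$ and $\bK$ on $\widehat\cP$, now with values in regular kernels. Over $\widehat\cP_N$ these values are supported in $N$. By \eqref{eq:bK} we have $(d+Q)\bK=0$. So $\{-,-\}_{\bK}$ is a Poisson bracket on forms with values in functionals with smooth first derivative, and $d+Q$ is a derivation of it. Put
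\[
J[\Phi]=W_0(P(\Phi),I^{cl}),\qquad\Phi\in\widehat\cP.
\]
The $j$-linear part $J_j$ is a finite sum over trees with at most $j-3$ edges. So it is polynomial in $\Phi$ and has smooth first derivative. For $\Phi\in\widehat\cP_N$, any two coordinates of a point in its support are related by $N^j$.

\begin{lemma}\label{lem:CME}
One has $(d+Q)J+\frac12\{J,J\}_{\bK}=0$ on $\widehat\cP$.
\end{lemma}

\begin{proof}
Call the left hand side $\Theta$. Differentiating a tree with respect to $\Phi$ marks one of its edges, and cutting this edge leaves two trees. Hence $dJ=\frac12\{J,J\}_{dP}$, which says that $\Theta$ has no one-form part. So $\Theta$ is a function on $\widehat\cP$. It satisfies the Bianchi identity $(d+Q)\Theta+\{J,\Theta\}_{\bK}=0$, whose one-form part is
\[
d\Theta=\{J,\Theta\}_{dP}.
\]
Since $J$ is at least cubic, the $j$-linear part of the right hand side involves only the $\Theta_l$ with $l<j$. Moreover $\Theta[0]=0$, by the classical master equation. By induction on $j$, each $\Theta_j$ is constant and therefore zero.
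\end{proof}

We define
\[
\widetilde\cG(U)=\prod_{j\ge0}\ \operatorname*{colim}_{C,\,N}\ \Omega\big(\widehat\cP_N;\widetilde\cO_j(C)\big),
\]
with the differential $d+Q+\{J,-\}_{\bK}$ and the bracket $\{-,-\}_{\bK}$.

\begin{proposition}\label{prop:classical}
The assignment $\widetilde\cG$ is a prefactorization algebra of $P_0$ algebras. Evaluation at $0\in\widehat\cP_N$ and restriction to $\cP_N\subset\widehat\cP_N$ define weak equivalences of such algebras
\[
\Obscl\longleftarrow\widetilde\cG\longrightarrow\cF/\hbar .
\]
\end{proposition}

\begin{proof}
Over $\widehat\cP_N$, the operator $\{J_j,-\}_{\bK}$ takes functionals supported in $C$ to functionals supported in $N^{j+1}(C)$. So the support arguments of Proposition \ref{prop:BD} apply. They show that all the operations are defined on $\widetilde\cG(U)$, and that elements from disjoint open sets Poisson commute. By Lemma \ref{lem:CME}, the differential squares to zero. It is a derivation of the product and of the bracket.

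The point $0$ belongs to every $\widehat\cP_N$, so germs can be evaluated there. At this point $J=I^{cl}$ and $\bK$ restricts to $K_0$. Hence the left arrow is a morphism. On $\cP$ we have $J\equiv I\pmod\hbar$ by (Q4), so the right arrow is a morphism too.

On the graded piece of weight $j$, the differentials of $\widetilde\cG$ and $\cF/\hbar$ are $d+Q$. By Lemma \ref{lem:poincare} we may replace these pieces by their constants. The two arrows then become the identity of $\widetilde\cO_j(U)$ and the inclusion $\widetilde\cO_j(U)\to\cO_j(U)$. The latter is a quasi-isomorphism by Theorem \ref{th:CG}(c).
\end{proof}

We can now prove the rigid quantization conjecture. The last item of the theorem shows that on global observables the new structure agrees with the familiar one at every scale.

\begin{theorem}\label{th:rigid}
For every quantum field theory on a manifold $M$, the following statements hold in the category of differentiable vector spaces.
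\begin{enumerate}
\item[(a)] $\cF$ is a factorization algebra of BD algebras, and $\iota:\Obs^q\to\cF$ is a weak equivalence of factorization algebras over $\K[[\hbar]]$.
\item[(b)] $\cF/\hbar$ is weakly equivalent to $\Obscl$ as a factorization algebra of $P_0$ algebras.
\item[(c)] For every parametrix $\Phi$, the BD algebras $\cF(M)$ and $(\cO(M)[[\hbar]],Q_\Phi)$ are connected by a zigzag of weak equivalences of BD algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
Homotopy descent is invariant under weak equivalences, and $\Obs^q$ and $\Obscl$ satisfy it by Theorem \ref{th:CG}. So (a) follows from Propositions \ref{prop:BD} and \ref{prop:resolution}, and (b) follows from Proposition \ref{prop:classical}. Remark \ref{rem:diff} accounts for the differentiable structures.

For (c), choose a window $N$ containing the support of $\Phi$, and put
\[
\cF_N=\prod_{i,j}\hbar^i\operatorname*{colim}_{C\subset M}\Omega\big(\cP_N;\cO_j(C)\big).
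\]
By (Q1), for each $(i,j)$ the supports of the $I_{i,j}[\Psi]$ with $\Psi\in\cP_N$ lie in a fixed proper set. So $D$ acts on $\cF_N$ and makes it a BD algebra. Passing to germs and evaluating at $\Phi$ give morphisms of BD algebras
\[
\cF(M)\longleftarrow\cF_N\longrightarrow(\cO(M)[[\hbar]],Q_\Phi).
\]
On the graded pieces of the filtration used in Proposition \ref{prop:resolution}, both are quasi-isomorphisms by Lemma \ref{lem:poincare}.
\end{proof}

\begin{remark}
The equivalences in (a) and (b) are compatible. The linearization of $W_0(P(\Phi),-)$ at $I^{cl}$ sends a classical observable to a zero-form on $\widehat\cP$ which is killed by $d-\{J,-\}_{dP}$. By the induction in Lemma \ref{lem:CME}, such forms are determined by their value at $0$, and they form a subcomplex. So the linearization is a section $\Obscl\to\widetilde\cG$ of the left arrow in Proposition \ref{prop:classical}. Its composite with the right arrow is the tree-level flow on observables, which is how classical observables are identified with $\Obs^q/\hbar$, followed by $\iota$.
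\end{remark}

\begin{remark}
Suppose that $M=\mathbb R^n$ and that $\Obs^q$ is locally constant, as for a topological theory. Then $\cF$ is locally constant as well. By \cite[Theorem 5.4.5.9]{Lur}, the $E_n$ algebra of quantum observables lifts to an $E_n$ algebra in the $\infty$-category of BD algebras. By Theorem \ref{th:rigid}(b), its reduction modulo $\hbar$ is the $E_n$ algebra in $P_0$ algebras defined by $\Obscl$. Under Poisson additivity \cite{Saf}, this is the $P_n$ algebra of classical observables.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ban} R. Bandiera, \emph{Cumulants, Koszul brackets and homological perturbation theory for commutative $BV_\infty$ and $IBL_\infty$ algebras}, arXiv:2012.14812.

\bibitem{BaVo} D. Bashkirov, A. A. Voronov, \emph{The BV formalism for $L_\infty$-algebras}, J. Homotopy Relat. Struct. 12 (2017).

\bibitem{BD} A. Beilinson, V. Drinfeld, \emph{Chiral algebras}, AMS Colloquium Publications 51, 2004.

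\bibitem{BL} C. Braun, A. Lazarev, \emph{Homotopy BV algebras in Poisson geometry}, Trans. Moscow Math. Soc. (2013).

\bibitem{CMW} R. Campos, S. Merkulov, T. Willwacher, \emph{The Frobenius properad is Koszul}, Duke Math. J. 165 (2016).

\bibitem{CL} K. Cieliebak, J. Latschev, \emph{The role of string topology in symplectic field theory}, CRM Proc. Lecture Notes 49, AMS, 2009.

\bibitem{Cos} K. Costello, \emph{Renormalization and effective field theory}, Mathematical Surveys and Monographs 170, AMS, 2011.

\bibitem{CG1} K. Costello, O. Gwilliam, \emph{Factorization algebras in quantum field theory, Volume 1}, Cambridge University Press, 2017.

\bibitem{CG2} K. Costello, O. Gwilliam, \emph{Factorization algebras in quantum field theory, Volume 2}, Cambridge University Press, 2021.

\bibitem{CG3} K. Costello, O. Gwilliam, \emph{Factorization algebras in quantum field theory, Volume 2}, preliminary version, 2016.

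\bibitem{GCTV} I. G\'alvez-Carrillo, A. Tonks, B. Vallette, \emph{Homotopy Batalin--Vilkovisky algebras}, J. Noncommut. Geom. 6 (2012).

\bibitem{Get} E. Getzler, \emph{Batalin--Vilkovisky algebras and two-dimensional topological field theories}, Comm. Math. Phys. 159 (1994).

\bibitem{Kos} J.-L. Koszul, \emph{Crochet de Schouten--Nijenhuis et cohomologie}, Ast\'erisque, hors s\'erie (1985).

\bibitem{Kra} O. Kravchenko, \emph{Deformations of Batalin--Vilkovisky algebras}, Banach Center Publ. 51 (2000).

\bibitem{Lur} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{MV} M. Markl, A. A. Voronov, \emph{The MV formalism for $IBL_\infty$- and $BV_\infty$-algebras}, Lett. Math. Phys. 107 (2017).

\bibitem{Park} J.-S. Park, \emph{Homotopical computations in quantum fields theory}, preprint, 2018.

\bibitem{Qui} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969).

\bibitem{Saf} P. Safronov, \emph{Braces and Poisson additivity}, Compos. Math. 154 (2018).

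\bibitem{Wen} H. Wen, \emph{Commutative $BV_\infty$ algebras, their morphisms and $\frac\infty2$-variation of Hodge structures}, arXiv:2603.02953.

\bibitem{Yano} T. Yano, \emph{Wakimoto-type realization via BV quantization}, arXiv:2611.37355.

\end{thebibliography}

\end{document}
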